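# A Short Symmetry Proof of the Asymptotic Gaussian Model for Linear-Quantized Precoding in Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Ma, Liu, and Swindlehurst proved that a large Rayleigh-fading downlink with linear-quantized precoding acts on each user as a scalar channel with independent Gaussian noise. Their proof builds the singular vectors of the channel recursively from Householder transforms. We give a short proof of the same theorem under the same assumptions. The received signal consists of two nested maps of the form "rotate, apply a function, rotate back." The law of such a map follows from its symmetry under the rotations that fix its input. Using this fact twice gives the exact finite-dimensional model, and a single law of large numbers gives its almost sure limit. Convergence of the signal-to-interference-plus-noise ratio (SINR) and of the symbol error probability (SEP) follows.

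**Index Terms.** Massive MIMO, quantized precoding, Bussgang decomposition, unitary invariance, asymptotic analysis.

## I. Introduction

A massive multiple-input multiple-output (MIMO) transmitter needs digital-to-analog converters for every antenna, so there is a strong incentive to make them coarse. An inexpensive way to use coarse converters is *linear-quantized precoding*: the data are precoded linearly, and each output is rounded to a finite alphabet. The scheme is hard to analyze because the rounding error depends on the channel through which it is then sent.

Wu, Ma, Liu, and Swindlehurst [1] showed that this dependence disappears in large systems. Each user receives a constant multiple of its own symbol plus independent Gaussian noise, with explicit constants. This paper gives a simpler proof of their theorem.

### A. Related Work

*1) Linear-quantized precoding:* Earlier analyses, such as [3] and [4], start from the Bussgang decomposition [2]. The SEP prediction of [4] requires treating the distortion as independent noise. This was justified in [1], and for one-bit converters in the companion paper [5]. Zhang and Xu [6] take the models of [1] as their starting point and derive error bounds under a further condition on the quantizer. We know of no complete proof of the general theorem other than that of [1].

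*2) Haar matrices in iterative algorithms:* The proof in [1] uses Lu's Householder dice [7], which reveals a Haar matrix one matrix-vector product at a time. The conditioning technique of [8], [9], suggested in [1] as an alternative, also treats the products in sequence. So does the Gram–Schmidt representation of [10]. All three methods keep track of the part of the matrix that is still random.

*3) Randomly rotated quantizers:* If a vector is rotated at random, quantized, and rotated back, the error is symmetric about the input. This idea appears in DRIVE [11], in RaBitQ [12], and in the Gaussian coupling of Kipnis and Reeves [13]. It is stated in terms of the stabilizer of the input in [14, Appendix E]. Our Lemma 1 is the complex version of this known argument, for an arbitrary map.

### B. Our Contributions

Theorems 1–3 below are Theorems 1–3 of [1]. The contribution is their proof, which uses no result of [1].

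1. *Statistically equivalent model:* Since the map in Lemma 1 is arbitrary, it can contain a second random rotation. The whole downlink has this nested form, so two applications of the lemma give the exact model. No Haar matrix is constructed recursively, and no conditional law of a Haar matrix is needed.
2. *Asymptotic analysis:* Both applications produce coefficients of the same form, and their limits are the linear regression coefficients of a scalar pair. One standard empirical-measure argument handles the singular values and the discontinuous quantizer together. It replaces the Lipschitz envelopes and the term-by-term expansions of [1].

### C. Organization and Notation

Section II describes the system, and Section III gives the symmetry lemma. Section IV states the theorems, and Section V concludes. The theorems are proved in Appendices A–C. Appendix D checks that our equivalent model is the one written in [1].

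*Notation:* The symbols $(\cdot)^\dagger$, $(\cdot)^{\mathsf T}$, and $(\cdot)^{\mathsf H}$ denote conjugate, transpose, and conjugate transpose. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. The $i$-th entry of $x$ is $x_i$ or $x[i]$. For $a\ne0$, the projection onto $a^\perp$ is $\Pi_a=I-aa^{\mathsf H}/\|a\|^2$. A *standard Gaussian* vector has law $\mathcal{CN}(0,I)$, and a *Haar* matrix is uniformly distributed on the unitary group. Equality in law is written $\overset d=$. All functions are Borel.

## II. System Model and Problem Formulation

### A. Linear-Quantized Precoding

A transmitter with $N$ antennas sends $s\in\mathbb C^K$ to $K<N$ users through $H\in\mathbb C^{K\times N}$. Let $H=UDV^{\mathsf H}$ be a singular value decomposition (SVD), with singular values $d_1,\dots,d_K$. Let $f(D)$ be the $K\times N$ matrix with diagonal entries $f(d_i)$ and zeros elsewhere. The users receive

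$$
y=\eta r+n,\qquad r=Hq(Ps),\qquad P=Vf(D)^{\mathsf T}U^{\mathsf H}. \tag{1}
$$

Here $\eta>0$ is fixed, $n$ is noise, and $q:\mathbb C\to\mathbb C$ acts entrywise. The precoder does not depend on the choice of SVD, because $P=H^{\mathsf H}h(HH^{\mathsf H})$ with $h(\lambda)=f(\sqrt\lambda)/\sqrt\lambda$.

Let $\operatorname{dec}$ map a point to the nearest constellation symbol, with a fixed rule for ties. With $\sigma_s^2=\mathbb E|s_k|^2$ and $\rho_k=\mathbb E[s_k^\dagger y_k]/\sigma_s^2$, the performance of user $k$ is measured by

$$
\mathrm{SINR}_k=\frac{|\rho_k|^2\sigma_s^2}{\mathbb E|y_k|^2-|\rho_k|^2\sigma_s^2},\qquad
\mathrm{SEP}_k(\beta)=\mathbb P\big(\operatorname{dec}(\beta y_k)\neq s_k\big). \tag{2}
$$

### B. Assumptions

**Assumption 1.** $H$, $s$, and $n$ are independent, and each has i.i.d. entries. The entries of $H$ are $\mathcal{CN}(0,1/N)$, and those of $n$ are $\mathcal{CN}(0,\sigma^2)$ with $\sigma\ge0$. Those of $s$ are uniform on a finite set not containing $0$.

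**Assumption 2.** The function $f$ is positive, continuous almost everywhere (a.e.), and bounded on compact subsets of $(0,\infty)$.

**Assumption 3.** The function $q$ is bounded and continuous a.e.

We may take $U$ and $V$ to be Haar, with $U,V,D,s,n$ independent. Indeed, multiplying $H$ on both sides by independent Haar matrices preserves its law. Given the original $H$, the new singular vector matrices are independent and Haar.

All limits are taken as $N\to\infty$, with $K=K_N$ and $N/K\to\gamma\in(1,\infty)$.

## III. Preliminaries

### A. Classical Facts

Let $d=\sqrt\lambda$, where $\lambda$ has the Marchenko–Pastur density

$$
\frac{\gamma\sqrt{(x-\lambda_-)(\lambda_+-x)}}{2\pi x},\qquad x\in[\lambda_-,\lambda_+],\qquad \lambda_\pm=(1\pm\gamma^{-1/2})^2 .
$$

In particular, $\mathbb E[d^2]=1$. We use the following facts.

- **(F1)** Almost surely (a.s.), the empirical distribution of $d_1,\dots,d_K$ converges weakly to the law of $d$ [15, Ch. 3]. Also, $\min_i d_i^2\to\lambda_-$ and $\max_i d_i^2\to\lambda_+$ a.s. [16, Thm. 7.1]. Hence, for large $N$, all $d_i$ lie in a fixed compact interval $J\subset(0,\infty)$.
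- **(F2)** $\sup_N\mathbb E\|H\|^4<\infty$. This follows from [17, Thm. 4.4.5], applied to the real and imaginary parts of $H$.
- **(F3)** Suppose that $X_N\to X$ in law, that $X$ is a.s. a continuity point of $\varphi$, and that $\mathbb E|\varphi(X_N)|^2$ is bounded for large $N$. Then $\mathbb E\varphi(X_N)\to\mathbb E\varphi(X)$ [18, Thms. 2.7 and 3.5].

By Gaussian concentration, (F1) holds for any joint law of the channels of different sizes.

### B. A Symmetry Lemma

**Definition 1.** For $a,u,v,g\in\mathbb C^m$ with $\|a\|=\|u\|>0$ and $\Pi_ag\neq0$, let $\Gamma(a,u,v,g)=(c,t)$, where

$$
t=\frac{\|\Pi_uv\|}{\|\Pi_ag\|},\qquad c=\frac{u^{\mathsf H}v-t\,a^{\mathsf H}g}{\|a\|^2}. \tag{3}
$$

These coefficients satisfy

$$
ca+tg=\frac{u^{\mathsf H}v}{\|a\|^2}\,a+\|\Pi_uv\|\,\frac{\Pi_ag}{\|\Pi_ag\|}. \tag{4}
$$

Thus $ca+tg$ has the same norm as $v$, and $a^{\mathsf H}(ca+tg)=u^{\mathsf H}v$.

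**Lemma 1.** *Fix $m\ge2$, a nonzero $a\in\mathbb C^m$, and a map $F:\mathbb C^m\to\mathbb C^m$. Let $W$ be Haar, let $g',g$ be independent standard Gaussian vectors, and put $u=\|a\|g'/\|g'\|$. Then*

$$
W^{\mathsf H}F(Wa)\overset d= ca+tg,\qquad (c,t)=\Gamma(a,u,F(u),g).
$$

*Proof:* Write $b=W^{\mathsf H}F(Wa)$. Let $Q$ be uniform on the group of unitary matrices that fix $a$, and take $W,Q,g$ independent. Replacing $W$ by $WQ$ preserves the law of $W$ and turns $b$ into $Q^{\mathsf H}b$. Hence $b\overset d=Q^{\mathsf H}b$.

Given $W$, the matrix $Q^{\mathsf H}$ fixes the component of $b$ along $a$ and gives $\Pi_ab$ a uniformly random direction in $a^\perp$. Therefore

$$
b\overset d=\frac{a^{\mathsf H}b}{\|a\|^2}\,a+\|\Pi_ab\|\,\frac{\Pi_ag}{\|\Pi_ag\|}.
$$

Since $W$ is unitary, $a^{\mathsf H}b=(Wa)^{\mathsf H}F(Wa)$ and $\|\Pi_ab\|=\|\Pi_{Wa}F(Wa)\|$. So the right side depends on $W$ only through $Wa$, which has the law of $u$. Comparing with (4) finishes the proof. ∎

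## IV. Statistically Equivalent Model and Asymptotic Analysis

### A. Statistically Equivalent Model

Let $g_1,g_2\in\mathbb C^K$ and $z_1,z_2\in\mathbb C^N$ be standard Gaussian vectors, independent of each other and of $(s,n,D)$. Define

$$
\begin{aligned}
&u=\frac{\|s\|}{\|g_1\|}\,g_1,\qquad p=f(D)^{\mathsf T}u,\qquad w=\frac{\|p\|}{\|z_1\|}\,z_1,\\
&(c_q,t_q)=\Gamma(p,w,q(w),z_2),\qquad v=D(c_qp+t_qz_2),\\
&(T_s,T_g)=\Gamma(s,u,v,g_2).
\end{aligned}\tag{5}
$$

For $K\ge2$ these quantities are a.s. well defined, because $s\ne0$ and $f>0$.

**Theorem 1 (Statistically Equivalent Model).** *Let $N>K\geq2$, and put*

$$
\hat r=T_ss+T_gg_2,\qquad \hat y=\eta\hat r+n .
$$

*Under Assumptions 1–3, $(r,s,n)\overset d=(\hat r,s,n)$. In particular, $(y,s)\overset d=(\hat y,s)$.*

*Proof:* See Appendix A. ∎

### B. Asymptotic Analysis

Let $Z\sim\mathcal{CN}(0,1)$, and define

$$
\begin{aligned}
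\bar\alpha&=\sqrt{\sigma_s^2\,\mathbb E[f^2(d)]/\gamma},\\
\overline C_1&=\mathbb E[Z^\dagger q(\bar\alpha Z)]/\bar\alpha, &
\overline C_2&=\sqrt{\mathbb E|q(\bar\alpha Z)|^2-|\mathbb E[Z^\dagger q(\bar\alpha Z)]|^2},\\
\overline T_s&=\overline C_1\,\mathbb E[d\,f(d)], &
\overline T_g&=\sqrt{\sigma_s^2|\overline C_1|^2\operatorname{var}[d\,f(d)]+\overline C_2^2}.
\end{aligned}\tag{6}
$$

The asymptotic model is

$$
\bar y=\eta\overline T_s\,s+\eta\overline T_g\,g_2+n .
$$

To make $\bar y_k$ a single random variable for all $N$, we regard $s$, $g_2$, and $n$ as initial segments of fixed i.i.d. sequences. The other variables may be coupled across $N$ in any way.

**Theorem 2 (Asymptotic Model).** *Under Assumptions 1–3, $T_s\to\overline T_s$ and $T_g\to\overline T_g$ a.s. Consequently, for every $k$,*

$$
(\hat y_k,s_k)\xrightarrow{\text{a.s.}}(\bar y_k,s_k).
$$

*Proof:* See Appendix B. ∎

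**Theorem 3.** *Under Assumptions 1–3, for every $k$ and every $\beta\in\mathbb C$,*

$$
\mathrm{SINR}_k\to\frac{\eta^2\sigma_s^2|\overline T_s|^2}{\eta^2\overline T_g^2+\sigma^2},\qquad
\mathrm{SEP}_k(\beta)\to\mathbb P\big(\operatorname{dec}(\beta\bar y_k)\ne s_k\big).
$$

*The first statement excludes only the case where $\sigma=0$ and $q=0$ a.e., in which the SINR is undefined.*

*Proof:* See Appendix C. ∎

**Remark 1 (Two technical points).** We use the lower spectral edge in (F1) because $f$ may be unbounded near $0$, as it is for zero forcing. We use (F2) to pass from almost sure convergence to convergence of moments. The proofs in [1] need both ingredients but do not supply them.

**Remark 2 (Other channels).** Theorem 1 uses only that $H$ has full row rank and that its law is invariant under unitary multiplication on both sides. Theorem 2 needs, in addition, that a.s. the singular values eventually lie in a fixed compact subset of $(0,\infty)$ and that their empirical distribution converges to a fixed law with a density. In that setting, $\overline C_2^2$ is multiplied by $\mathbb E[d^2]$ in the formula for $\overline T_g$.

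## V. Conclusion

The Gaussian model of [1] follows from one symmetry, used once at the users and once at the antennas, together with a law of large numbers. The precoder optimization in [1] is a deterministic problem about the limiting SINR, and it applies unchanged.

## Appendix A: Proof of Theorem 1

By (1),

$$
r=UF(U^{\mathsf H}s),\qquad F(x)=D\,V^{\mathsf H}q\big(Vf(D)^{\mathsf T}x\big).
$$

Take the four Gaussian vectors independent of $V$ as well. Condition on $(s,n,D,V)$, and apply Lemma 1 with $W=U^{\mathsf H}$, input $s$, and Gaussian vectors $g_1,g_2$. This gives

$$
(r,s,n)\overset d=(cs+tg_2,\,s,\,n),\qquad (c,t)=\Gamma(s,u,F(u),g_2).
$$

On the right side, $V$ appears only in $F(u)=DV^{\mathsf H}q(Vp)$.

Now condition on $(s,n,D,g_1,g_2)$, which fixes $p$. Apply Lemma 1 with $W=V$, input $p$, map $q$, and Gaussian vectors $z_1,z_2$. It allows us to replace $V^{\mathsf H}q(Vp)$ by $c_qp+t_qz_2$ without changing the joint law. Then $F(u)$ becomes $v$, and $(c,t)$ becomes $(T_s,T_g)$. ∎

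## Appendix B: Proof of Theorem 2

### A. Auxiliary Lemmas

In this subsection $m$ is $K$ or $N$, so that $\sum_N m^{-2}<\infty$. By Markov's inequality and the Borel–Cantelli lemma, any sequence with fourth moments $O(m^{-2})$ tends to zero a.s.

**Lemma 2.** *For each $N$, let $x_1,\dots,x_m$ be positive random variables. Suppose that a.s. they lie in $J$ for large $N$ and their empirical distribution converges weakly to the law of a random variable $x$. Let $\xi,\xi_1,\dots,\xi_m$ be i.i.d. standard Gaussian vectors of fixed dimension, independent of $x$ and the $x_i$. Let $\theta_N$ be any random vectors converging a.s. to a constant $\theta$. Assume that*

*(a) $(\theta,x,\xi)$ is a.s. a continuity point of $\varphi$;*

*(b) $|\varphi(\theta',x',\xi')|\le C(1+\|\xi'\|^2)$ for all $\theta'$ near $\theta$, all $x'\in J$, and all $\xi'$.*

*Then*

$$
\frac1m\sum_{i=1}^m\varphi(\theta_N,x_i,\xi_i)\xrightarrow{\text{a.s.}}\mathbb E\,\varphi(\theta,x,\xi).
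$$

*Proof:* Let $\psi(x',\xi')$ be either a bounded continuous function or $\|\xi'\|^4$, and put $\bar\psi(x')=\mathbb E\psi(x',\xi)$. Given the $x_i$, the variables $\psi(x_i,\xi_i)-\bar\psi(x_i)$ are independent and centered, with uniformly bounded fourth moments. Their average has fourth moment $O(m^{-2})$, so it tends to zero a.s. Since $\bar\psi$ is bounded and continuous, it follows that $m^{-1}\sum_i\psi(x_i,\xi_i)\to\mathbb E\psi(x,\xi)$ a.s.

Countably many bounded continuous functions determine weak convergence. So, a.s., the empirical distribution of the pairs $(x_i,\xi_i)$ converges weakly to the law of $(x,\xi)$, and $m^{-1}\sum_i\|\xi_i\|^4$ stays bounded. Fix such an outcome, on which also $\theta_N\to\theta$ and the $x_i$ eventually lie in $J$.

Draw an index $\iota$ uniformly from $\{1,\dots,m\}$. Then $(\theta_N,x_\iota,\xi_\iota)\to(\theta,x,\xi)$ in law. By (a) and (b), fact (F3) applies to this sequence and gives the claim. ∎

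When the summands involve no singular values, we apply Lemma 2 with all $x_i$ equal to a constant in $J$. For example, $\|g\|^2/m\to1$ a.s. for standard Gaussian $g\in\mathbb C^m$.

We say that a pair $(u,v)$ of random vectors in $\mathbb C^m$ *has scalar limit* $(X,Y)$ if

$$
\frac1m\big(\|u\|^2,\ u^{\mathsf H}v,\ \|v\|^2\big)\xrightarrow{\text{a.s.}}\big(\mathbb E|X|^2,\ \mathbb E[X^\dagger Y],\ \mathbb E|Y|^2\big).
$$

**Lemma 3.** *Let $(u,v)$ have scalar limit $(X,Y)$ with $\mathbb E|X|^2>0$. Let $\|a\|=\|u\|>0$, and let $g$ be standard Gaussian and independent of $a$. Then $\Gamma(a,u,v,g)\to(\bar c,\bar t)$ a.s., where*

$$
\bar c=\frac{\mathbb E[X^\dagger Y]}{\mathbb E|X|^2},\qquad
\bar t^{\,2}=\mathbb E|Y|^2-|\bar c|^2\,\mathbb E|X|^2=\mathbb E|Y-\bar cX|^2 .
$$

*Proof:* The variable $e=a^{\mathsf H}g/\|a\|$ is $\mathcal{CN}(0,1)$, so $e/\sqrt m\to0$ a.s. By (3),

$$
t^2=\frac{\|v\|^2-|u^{\mathsf H}v|^2/\|u\|^2}{\|g\|^2-|e|^2},\qquad
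c=\frac{u^{\mathsf H}v}{\|u\|^2}-\frac{te}{\|u\|}.
$$

The claim follows on passing to the limit. ∎

### B. Main Proof of Theorem 2

All convergence in this subsection is almost sure.

*Scales.* Put $\kappa=\|s\|/\|g_1\|$ and $\alpha=\|p\|/\|z_1\|$. The strong law of large numbers and Lemma 2 give $\kappa\to\sigma_s$. Since $d$ has a density, it is a.s. a continuity point of $f$. Moreover, $f$ is bounded on $J$. Hence Lemma 2 with $x_i=d_i$ gives

$$
\alpha^2=\kappa^2\,\frac{K}{\|z_1\|^2}\cdot\frac1K\sum_{i=1}^Kf^2(d_i)\,|g_1[i]|^2\longrightarrow\bar\alpha^2>0 .
$$

*At the antennas.* We have $w=\alpha z_1$. The function $q$ is bounded, and $\bar\alpha Z$ is a.s. one of its continuity points. Apply Lemma 2 with $\theta_N=\alpha$ and $\xi_i=z_1[i]$ to the summands $|w_i|^2$, $w_i^\dagger q(w_i)$, and $|q(w_i)|^2$. It shows that $(w,q(w))$ has scalar limit $(\bar\alpha Z,q(\bar\alpha Z))$. Lemma 3 and (6) then give

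$$
(c_q,t_q)\to(\overline C_1,\overline C_2).
$$

*At the users.* By (5), for $i\le K$,

$$
u_i=\kappa\,g_1[i],\qquad v_i=d_i\big(c_qf(d_i)\,\kappa\,g_1[i]+t_q\,z_2[i]\big).
$$

Apply Lemma 2 to $|u_i|^2$, $u_i^\dagger v_i$, and $|v_i|^2$, with $\theta_N=(\kappa,c_q,t_q)$, $x_i=d_i$, and $\xi_i=(g_1[i],z_2[i])$. These summands are quadratic in $\xi_i$, so the two properties of $f$ used above give (a) and (b). Thus $(u,v)$ has scalar limit

$$
X=\sigma_sG,\qquad Y=\overline C_1\,d\,f(d)\,X+\overline C_2\,d\,Z, \tag{7}
$$

where $G,Z\sim\mathcal{CN}(0,1)$ and $d$ are independent.

For this pair, $\mathbb E[X^\dagger Y]/\mathbb E|X|^2=\overline T_s$, and

$$
Y-\overline T_sX=\overline C_1\big(d\,f(d)-\mathbb E[d\,f(d)]\big)X+\overline C_2\,d\,Z .
$$

The two terms are orthogonal and $\mathbb E[d^2]=1$, so $\mathbb E|Y-\overline T_sX|^2=\overline T_g^2$. Lemma 3 now gives $(T_s,T_g)\to(\overline T_s,\overline T_g)$. Finally,

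$$
\hat y_k-\bar y_k=\eta(T_s-\overline T_s)s_k+\eta(T_g-\overline T_g)\,g_2[k]\to0 .
$$

This completes the proof. ∎

## Appendix C: Proof of Theorem 3

If $\overline C_2=0$, then $q(\bar\alpha Z)=\bar\alpha\overline C_1Z$ a.s. Since $q$ is bounded, this forces $q=0$ a.e. The entries of $w$ have densities, so then $q(w)=0$ and $\hat y=n=\bar y$ a.s., and the claims are immediate. From now on we assume $\overline C_2>0$, which implies $\overline T_g>0$.

### A. Convergence of the SINR

By (4), $s^{\mathsf H}\hat r=u^{\mathsf H}v$ and $\|\hat r\|=\|v\|$. Theorem 1 and (7) therefore give

$$
\frac1K\big(s^{\mathsf H}r,\ \|r\|^2\big)\to\big(\sigma_s^2\overline T_s,\ \sigma_s^2|\overline T_s|^2+\overline T_g^2\big)\quad\text{in law}. \tag{8}
$$

We have $\|r\|\le\|H\|\sqrt N\sup|q|$, and the entries of $s$ are bounded. By (F2), the left side of (8) has bounded second moments. By (F3), its mean converges to the right side.

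Permuting the rows of $H$ and the entries of $s$ together preserves their law, leaves $Ps$ unchanged, and permutes $r$ in the same way. So the mean of the left side of (8) equals $(\mathbb E[s_k^\dagger r_k],\mathbb E|r_k|^2)$ for every $k$. Since $n$ is centered and independent of $(s,r)$,

$$
\rho_k\to\eta\overline T_s,\qquad \mathbb E|y_k|^2\to\eta^2\big(\sigma_s^2|\overline T_s|^2+\overline T_g^2\big)+\sigma^2 .
$$

Substituting these limits into (2) proves the first claim.

### B. Convergence of the SEP

The case $\beta=0$ is trivial. Otherwise, $\beta\bar y_k$ has a density, so it a.s. avoids the finitely many perpendicular bisectors between constellation points. Off these lines, $\operatorname{dec}$ is locally constant. By Theorem 2, a.s. $\operatorname{dec}(\beta\hat y_k)=\operatorname{dec}(\beta\bar y_k)$ for all large $N$. Bounded convergence and Theorem 1 prove the second claim. ∎

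## Appendix D: Identification With the Formulas of [1]

This appendix only translates notation. In [1], $R(x)$ is a unitary matrix with first column $x/\|x\|$, and $B(x)$ consists of its other columns. Thus $\|B(x)^{\mathsf H}x'\|=\|\Pi_xx'\|$ for all $x'$. The vector $\hat s_1$ of [1] is our $p$. Writing $\tilde z$ for the vector called $z_2$ there, the model of [1] is

$$
\begin{aligned}
&C_1=\frac{z_1^{\mathsf H}q(w)}{\|p\|\|z_1\|},\qquad
C_2=\frac{\|B(z_1)^{\mathsf H}q(w)\|}{\|\tilde z[2:N]\|},\qquad
\tilde v=D\big(C_1p+C_2B(p)\tilde z[2:N]\big),\\
&T_g=\frac{\|B(g_1)^{\mathsf H}\tilde v\|}{\|(R(s)^{\mathsf H}g_2)[2:K]\|},\qquad
T_s=\frac{g_1^{\mathsf H}\tilde v}{\|g_1\|\|s\|}-T_g\frac{(R(s)^{\mathsf H}g_2)[1]}{\|s\|}.
\end{aligned}
$$

Set $z_2=R(p)\tilde z$. Given $(s,n,D,g_1,g_2,z_1)$, this vector is standard Gaussian, so it is an admissible choice in (5). It satisfies $\Pi_pz_2=B(p)\tilde z[2:N]$. Hence $C_2=t_q$ and $C_1=w^{\mathsf H}q(w)/\|p\|^2$, and (4) gives $\tilde v=v$.

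Moreover, $(R(s)^{\mathsf H}g_2)[1]=s^{\mathsf H}g_2/\|s\|$, and the remaining entries of $R(s)^{\mathsf H}g_2$ form a vector of norm $\|\Pi_sg_2\|$. So the last two formulas above say exactly that $(T_s,T_g)=\Gamma(s,u,v,g_2)$.

The two models therefore agree pointwise. Since Theorem 2 allows any coupling of $z_2$ across $N$, its almost sure conclusion holds for the very sequence $\hat y$ defined in [1].

## References

[1] Z. Wu, J. Ma, Y.-F. Liu, and A. L. Swindlehurst, "Asymptotic SEP analysis and optimization of linear-quantized precoding in massive MIMO systems," arXiv:2307.06714, 2023.

[2] J. J. Bussgang, "Crosscorrelation functions of amplitude-distorted Gaussian signals," MIT Res. Lab. Electron., Tech. Rep. 216, 1952.

[3] S. Jacobsson, G. Durisi, M. Coldrey, T. Goldstein, and C. Studer, "Quantized precoding for massive MU-MIMO," *IEEE Trans. Commun.*, vol. 65, no. 11, pp. 4670–4684, 2017.

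[4] A. K. Saxena, I. Fijalkow, and A. L. Swindlehurst, "Analysis of one-bit quantized precoding for the multiuser massive MIMO downlink," *IEEE Trans. Signal Process.*, vol. 65, no. 17, pp. 4624–4634, 2017.

[5] Z. Wu, J. Ma, Y.-F. Liu, and A. L. Swindlehurst, "Linear one-bit precoding in massive MIMO: Asymptotic SEP analysis and optimization," arXiv:2306.15260, 2023.

[6] J. Zhang and H. Xu, "Quantification of errors of the performance estimators in the linear-quantized precoding models for massive MIMO systems," arXiv:2512.05675, 2025.

[7] Y. M. Lu, "Householder dice: A matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles," *IEEE Trans. Inf. Theory*, vol. 67, no. 12, pp. 8264–8272, 2021.

[8] S. Rangan, P. Schniter, and A. K. Fletcher, "Vector approximate message passing," *IEEE Trans. Inf. Theory*, vol. 65, no. 10, 2019.

[9] K. Takeuchi, "Rigorous dynamics of expectation-propagation-based signal recovery from unitarily invariant measurements," *IEEE Trans. Inf. Theory*, vol. 66, no. 1, 2020.

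[10] B. Çakmak, H. Yan, A. Fengler, G. Caire, and L. Liu, "An orthogonal approximate message passing framework for multiuser communications," arXiv:2606.26777, 2026.

[11] S. Vargaftik, R. Ben Basat, A. Portnoy, G. Mendelson, Y. Ben-Itzhak, and M. Mitzenmacher, "DRIVE: One-bit distributed mean estimation," arXiv:2105.08339, 2021.

[12] J. Gao and C. Long, "RaBitQ: Quantizing high-dimensional vectors with a theoretical error bound for approximate nearest neighbor search," arXiv:2405.12497, 2024.

[13] A. Kipnis and G. Reeves, "Gaussian approximation of quantization error for estimation from compressed data," arXiv:2001.03243, 2020.

[14] H. Ann, J. Lee, and M.-h. Oh, "Block-sphere vector quantization," arXiv:2605.19972, 2026.

[15] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.

[16] U. Haagerup and S. Thorbjørnsen, "Random matrices with complex Gaussian entries," *Expo. Math.*, vol. 21, no. 4, pp. 293–337, 2003.

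[17] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

[18] P. Billingsley, *Convergence of Probability Measures*, 2nd ed. Wiley, 1999.
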